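\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{cornonum}{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}

\title[Geodesic symmetries on K\"ahler manifolds]{Volume-preserving geodesic symmetries on K\"ahler manifolds}
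\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian manifold is a D'Atri space if its local geodesic symmetries preserve volume. Sekigawa and Vanhecke proved that K\"ahler D'Atri spaces of real dimension four are locally symmetric. We prove the same in every dimension for locally homogeneous metrics. Without homogeneity, we show that a complete simply connected K\"ahler D'Atri space of nonpositive Ricci curvature is a product of symmetric and harmonic factors, and that it is flat if it is Ricci-flat.
\end{abstract}

\maketitle

\section*{Introduction}
Let $M$ be a connected Riemannian manifold. Near each point $p$ there is the geodesic symmetry $\exp_p v\mapsto\exp_p(-v)$, and $M$ is locally symmetric when all these maps are isometries. If they merely preserve the Riemannian measure, $M$ is called a \emph{D'Atri space} \cite{DN69}. This class is large. It contains the naturally reductive spaces, the weakly symmetric spaces, the generalized Heisenberg groups and the harmonic manifolds, see the survey \cite{KPV96}. The central conjecture of the subject is that every D'Atri space is locally homogeneous, see \cite{KPV96,CEH21}.

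None of the known non-symmetric examples is K\"ahler. Sekigawa and Vanhecke \cite{SV86} showed in 1986 that there is no such example in real dimension four. To our knowledge the following question has remained open in higher dimensions, even for homogeneous metrics.

\begin{problem}
Is every K\"ahler D'Atri space locally symmetric?
\end{problem}

Our main result answers it for locally homogeneous metrics, in all dimensions and for every sign of the curvature.

\begin{theoremA}
A locally homogeneous K\"ahler D'Atri space is locally symmetric.
\end{theoremA}

So a negative answer to the Problem would also disprove the local homogeneity conjecture. Our second result needs no isometries. Recall that a manifold is \emph{harmonic} if its volume density in normal coordinates is a radial function about each point.

\begin{theoremB}
Let $M$ be a complete simply connected K\"ahler D'Atri space with $\Ric\leq0$. Then every de Rham factor of $M$ is either symmetric, or harmonic of negative scalar curvature. In particular, $M$ is flat if it is Ricci-flat.
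\end{theoremB}

In a recent preprint, Wan \cite[Theorem~1.1]{Wa26} proves that every closed harmonic manifold is locally symmetric. Theorem~B, applied to the universal cover, therefore has the following consequence. Nothing else in this article depends on \cite{Wa26}.

\begin{cornonum}
A closed, locally irreducible K\"ahler D'Atri space of nonpositive scalar curvature is locally symmetric.
\end{cornonum}

These results do not solve the Problem in full. Among complete metrics they leave two inhomogeneous cases, which are described at the end of Section~\ref{sec:local}, and they say nothing about incomplete metrics that are not locally homogeneous.

\medskip\noindent
\textbf{Earlier results and comments on the proofs.}
If every geodesic of a K\"ahler manifold is an orbit of holomorphic isometries, then the holomorphic sectional curvature is constant along geodesics, and local symmetry follows from the Bianchi identity. Homogeneous D'Atri spaces need not have this orbit property, as generalized Heisenberg groups and Damek--Ricci spaces show \cite{BTV95}. Rigidity theorems for D'Atri spaces were proved by Heber \cite{He95} for homogeneous metrics of nonpositive sectional curvature, by Druetta \cite{Dr09} for spaces of Iwasawa type, and by Knieper, Park and Peyerimhoff \cite{KPP25} for a class of closed manifolds without conjugate points. The first two overlap with the noncompact case of Theorem~A. Theorem~B makes no assumption on sectional curvature or conjugate points. On the compact side, the manifold $SU(3)/T^2$ was studied by D'Atri and Nickerson \cite{DN74}, and the three Wallach flag manifolds by Arias-Marco \cite{AM07}. The first case of Lemma~\ref{lem:ranktwo} goes back to these papers, and we include a short proof.

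The D'Atri condition is an infinite sequence of identities for the curvature, the odd Ledger conditions. On a K\"ahler manifold the first one only says that the Ricci tensor is parallel, so it holds for the K\"ahler--Einstein metric of every flag manifold and every bounded homogeneous domain. The higher ones are hard to evaluate in large dimension. We work instead with the volume density as a whole, in two ways.

For Theorem~B, we use that the Taylor coefficients of the density are Killing tensors. Their extreme components are annihilated by a power of the antiholomorphic covariant derivative, so they are nearly holomorphic in the sense of Shimura \cite{Sh86}. The last non-zero derivative is a holomorphic tensor, and the Bochner formula of Kobayashi and Wu \cite{KW70} applies to it.

For flag manifolds the Bochner formula has the wrong sign, and we reduce to root systems of rank two by means of totally geodesic submanifolds. Several generalizations of symmetry pass to such submanifolds \cite{BPV98}, but we do not know whether the D'Atri property does. We prove that it does along each geodesic whose Jacobi determinant is single-valued in complex time (Proposition~\ref{prop:factor}). The starting point is that Jacobi determinants are kernels of finite rank, an observation which Nikolayevsky \cite{Ni05} used for harmonic manifolds.

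\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:jacobi} collects what we need about general D'Atri spaces. Theorem~B is proved in Section~\ref{sec:complete}. Section~\ref{sec:flags} contains the factorization argument and treats flag manifolds. In Section~\ref{sec:local} we deduce Theorem~A.

\section{Jacobi determinants on D'Atri spaces}\label{sec:jacobi}
Let $M$ be a connected Riemannian manifold of real dimension $N$. We write
\[
R_v:=R(\,\cdot\,,v)v,\qquad q(v):=\tr R_v^2 .
\]
Along a geodesic $\gamma$ fix a parallel orthonormal frame, and let $A(s,t)$ be the matrix solution of
\[
\partial_t^2A+R_{\gamma'(t)}A=0,\qquad A(s,s)=0,\qquad \partial_tA(s,t)|_{t=s}=\mathrm{Id}.
\]
We call $\Theta_\gamma(s,t):=\det A(s,t)$ the \emph{Jacobi determinant} of $\gamma$. Let $C$ and $S$ solve the same equation with $C(0)=S'(0)=\mathrm{Id}$ and $C'(0)=S(0)=0$. The fundamental matrix is symplectic, and this gives
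\begin{equation}\label{eq:wronski}
A(s,t)=S(t)C(s)^T-C(t)S(s)^T .
\end{equation}
Hence $\Theta_\gamma(t,s)=(-1)^N\Theta_\gamma(s,t)$, and $\Theta_\gamma$ has \emph{finite rank}, that is, it is a finite sum of products $a(s)b(t)$.

Let $\theta(v):=\det (d\exp)_v$ be the volume density. Then
\begin{equation}\label{eq:density}
\Theta_\gamma(s,t)=(t-s)^N\,\theta\big((t-s)\gamma'(s)\big),
\end{equation}
and $M$ is a D'Atri space if and only if $\theta(-v)=\theta(v)$ for small $v$. Write $\sum_{k\geq2}P_k$ for the Taylor series of $\log\theta$, with $P_k$ homogeneous of degree $k$ in $v$. We call the $P_k$ the \emph{Ledger tensors}. They are universal polynomials in $R$ and its covariant derivatives, and
\[
P_2=-\tfrac16\Ric(v,v),\qquad
P_4=-\tfrac1{40}(\nabla^2_{v,v}\Ric)(v,v)-\tfrac1{180}\,q(v),
\]
see \cite{GV79}. By \eqref{eq:density}, the following holds for a single geodesic in any Riemannian manifold:
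\begin{equation}\label{eq:necessary}
\begin{gathered}
\text{if $\Theta_\gamma(s,t)$ depends only on $t-s$,}\\
\text{then $\Ric(\gamma',\gamma')$ and $q(\gamma')$ are constant.}
\end{gathered}
\end{equation}
A symmetric tensor is a \emph{Killing tensor} if, as a function on $TM$, it is constant along the geodesic flow. The next lemma is essentially known \cite{KPV96,Ni05}.

\begin{lemma}\label{lem:datri}
Let $M$ be a D'Atri space.
\begin{enumerate}
\item[(i)] Every $P_k$ is a Killing tensor.
\item[(ii)] If $M$ is real analytic, then for each geodesic $\gamma$ there is an entire function $\varphi$ with $\Theta_\gamma(s,t)=\varphi(t-s)$.
\item[(iii)] If $M$ is Einstein, then $|R|$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f(s,r):=\log\theta(r\gamma'(s))$ and $p_k(s):=P_k(\gamma'(s))$. The symmetry of $\Theta_\gamma$ gives $f(s,r)=f(s+r,-r)$, and this equals $f(s+r,r)$ by the D'Atri property. If $p_j$ is constant for $j<k$, the coefficient of $r^{k+1}$ in $f(s+r,r)-f(s,r)$ is $p_k'(s)$. So (i) follows by induction.

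In the analytic case, (i) and \eqref{eq:density} give $\Theta_\gamma(s,t)=\varphi(t-s)$ for an analytic function $\varphi$. As $\Theta_\gamma$ has finite rank, the derivatives $\varphi^{(j)}=\pm\partial_s^j\Theta_\gamma(0,\cdot)$ span a finite-dimensional space. Thus $\varphi$ solves a linear differential equation with constant coefficients, and is entire.

For small $r$, the derivative of $p\mapsto\vol B(p,r)$ in the direction $u$ is $r^{N-1}\int_{|v|=1}\langle u,v\rangle\theta(rv)\,dv=0$. By the expansion of this volume in \cite{GV79}, both $\scal$ and $5\scal^2+8|\Ric|^2-3|R|^2-18\Delta\scal$ are constant. This proves (iii).
\end{proof}

\section{Complete K\"ahler D'Atri spaces}\label{sec:complete}
\subsection{Reduction to Einstein metrics}\label{subsec:einstein}
Let $(M,g,J)$ be K\"ahler, and split the Levi-Civita connection into its parts of type $(1,0)$ and $(0,1)$, $\nabla=\nabla'+\nabla''$. A symmetric tensor $f$ of degree $k$ is a polynomial in $v=z+w$, where $z\in T^{1,0}$ and $w\in T^{0,1}$. Let $f_{a,b}$, $a+b=k$, be its part of degree $a$ in $z$ and degree $b$ in $w$. Then $f$ is Killing if and only if, for all $a$,
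\begin{equation}\label{eq:killing}
(\nabla'_zf_{a-1,b+1})(z,w)+(\nabla''_wf_{a,b})(z,w)=0 ,
\end{equation}
where components with a negative index are zero. If $f$ is real, then $f_{b,a}$ is the conjugate of $f_{a,b}$.

Suppose that $M$ is a D'Atri space. For $f=P_2$, equation \eqref{eq:killing} says that $(\nabla_z\Ric)(z,w)=0$. Since the Ricci form is closed, $(\nabla_z\Ric)(z',w)$ is symmetric in $z,z'\in T^{1,0}$. Hence $\nabla\Ric=0$, as observed in \cite{SV86}. So $M$ is locally the product of a flat factor and of irreducible K\"ahler--Einstein factors. In particular it is real analytic \cite[Chapter~5]{Be87}. The density of a product is the product of the densities, so each factor is a D'Atri space.

\subsection{Holomorphic tensors}
Assume now that $\Ric=\lambda g$. The metric identifies $(T^{0,1})^*$ with $T^{1,0}$. So a covariant tensor $\tau$ with $a$ arguments in $T^{1,0}$ and $b$ arguments in $T^{0,1}$ is a section of a holomorphic tensor bundle, and it is holomorphic if and only if $\nabla''\tau=0$. We call $d:=b-a$ its \emph{weight}. The mean curvature of this bundle is $\lambda d\cdot\mathrm{Id}$. For holomorphic $\tau$ the Bochner formula \cite{KW70} therefore reads
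\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\tau|^2=|\nabla'\tau|^2-\lambda d\,|\tau|^2 .
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $M$ be complete with $\lambda\leq0$, and let $\tau$ be a holomorphic tensor of weight $d$ such that $\tau$ and $\nabla\tau$ are bounded.
\begin{enumerate}
\item[(i)] If $\lambda<0$ and $d>0$, then $\tau=0$.
\item[(ii)] If $\lambda=0$ and $M$ is compact, then $\tau$ is parallel.
\item[(iii)] If $\lambda=0$ and $\tau=\nabla''\sigma$ for a bounded tensor $\sigma$, then $\tau=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:bochner} and the Omori--Yau maximum principle \cite{Ya75}, and (ii) follows by integrating \eqref{eq:bochner}. For compact $M$, (iii) follows from (ii), because $\int|\tau|^2=\int\langle\sigma,(\nabla'')^*\tau\rangle=0$.

Let $M$ be noncompact and $\lambda=0$. Fix $p\in M$. For $r\geq1$ choose a cutoff function $0\leq\chi\leq1$ which equals $1$ on $B(p,r)$, vanishes outside $B(p,2r)$ and satisfies $|\nabla\chi|\leq2/r$. Put $V:=\vol B(p,2r)$. Below, $c$ denotes constants independent of $r$. Multiplying \eqref{eq:bochner} by $\chi$ and integrating by parts gives $\int\chi|\nabla'\tau|^2\leq cV/r$. Another integration by parts and the Cauchy--Schwarz inequality give
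\[
\int\chi|\tau|^2=\int\chi\langle\nabla''\sigma,\tau\rangle
\leq c\int\chi|\nabla'\tau|+\frac{cV}{r}\leq\frac{cV}{\sqrt r}.
\]
By the Bishop--Gromov inequality, the mean value of $|\tau|^2$ on $B(p,r)$ tends to $0$ as $r\to\infty$. When $\Ric\geq0$, the value of a nonnegative subharmonic function at $p$ is at most a dimensional constant times its mean value on $B(p,r)$ \cite{LS84}. Since $|\tau|^2$ is subharmonic, $\tau(p)=0$.
\end{proof}

Killing tensors produce holomorphic tensors through the following version of the classical fact that Killing tensors on flat space are polynomial.

\begin{lemma}\label{lem:nearly}
If $(\nabla''_wf_{a,b})(z,w)=0$ for all $z,w$, then $(\nabla'')^{b+1}f_{a,b}=0$.
\end{lemma}
\begin{proof}
The curvature has no $(0,2)$-part, so $(\nabla'')^jf_{a,b}$ is symmetric in the $j$ directions of differentiation, cf.\ \cite{Sh86}. Fix a point and a vector $z$ at this point. For $x,w\in T^{0,1}$ put
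\[
u(x,w):=\big((\nabla'')^{j}_{x,\ldots,x}f_{a,b}\big)(z,w).
\]
This polynomial has bidegree $(j,b)$. Differentiating the hypothesis $j-1$ times gives $(w\cdot\partial_x)u=0$. The operators $w\cdot\partial_x$ and $x\cdot\partial_w$ generate an action of $\mathfrak{sl}_2$ on the polynomials of total degree $j+b$. In it $u$ has weight $j-b$, and $w\cdot\partial_x$ is the lowering operator. As the lowering operator is injective on positive weights, $u=0$ for $j>b$.
\end{proof}

\subsection{The Ledger tensors}
\begin{proposition}\label{prop:parallel}
Let $M$ be a complete K\"ahler--Einstein D'Atri space with $\lambda\leq0$. Then $q$ is parallel. If $\lambda<0$, or if $M$ is compact, all Ledger tensors are parallel.
\end{proposition}
\begin{proof}
The curvature is bounded by Lemma~\ref{lem:datri}\,(iii). Shi's estimates \cite{Shi89}, applied to the homothetic Ricci flow of $g$, then bound all $\nabla^jR$. So every covariant derivative of every $P_k$ is bounded.

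Let $f=P_k$. We show by induction on $a$ that $f_{a,b}$ is parallel for $a\leq b$, which suffices since $f$ is real. We may assume $f_{a,b}\neq0$. As $f_{a-1,b+1}$ is parallel, \eqref{eq:killing} and Lemma~\ref{lem:nearly} show that there is a largest $j\geq0$ with
\[
\tau:=(\nabla'')^jf_{a,b}\neq0 .
\]
The tensor $\tau$ is holomorphic of weight $b-a+j$. If $\lambda<0$, Lemma~\ref{lem:liouville}\,(i) forces $j=0$ and $a=b$. If $\lambda=0$, part (iii) of that lemma forces $j=0$. In both cases $\nabla''f_{a,b}=0$. If $a=b$, the tensor $f_{a,a}$ is real, so also $\nabla'f_{a,a}=0$. If $a<b$, then $\lambda=0$, and for compact $M$ part (ii) applies. This proves the second assertion.

The curvature tensor is invariant under $e^{tJ}$, so $q(e^{tJ}v)=q(v)$. Therefore $q=-180P_4$ has only the component $q_{2,2}$. For this tensor the case $a<b$ does not occur, and compactness is not needed.
\end{proof}

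\begin{proof}[Proof of Theorem B]
By Section~\ref{subsec:einstein} we may assume that $M$ is irreducible and Einstein with $\lambda\leq0$. Suppose that $M$ is not symmetric. By the Berger--Simons theorem \cite{Si62}, its holonomy group is transitive on the unit sphere. So every parallel symmetric tensor is a function of $|v|$.

If $\lambda<0$ or $M$ is compact, Proposition~\ref{prop:parallel} and analyticity show that $\theta$ is radial, so $M$ is harmonic. Compact simply connected harmonic manifolds are symmetric by Szab\'o's theorem \cite{Sz90}. It remains to exclude the case that $\lambda=0$ and $M$ is noncompact.

In this case $q(v)=c|v|^4$ with a constant $c$. Let $\gamma\colon\RR\to M$ be a unit speed geodesic whose restriction to $[0,\infty)$ is a ray. Then $\Theta_\gamma(0,r)\neq0$ for $r>0$, so by Lemma~\ref{lem:datri}\,(ii) the matrix $A(s,t)$ is invertible for all $s<t$. Let $U(s,t)$ be the restriction of $(\partial_tA)A^{-1}$ to $\gamma'^\perp$. It is symmetric, its trace is a function $h(t-s)$, and
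\begin{equation}\label{eq:riccati}
\partial_tU+U^2+R_{\gamma'(t)}=0 .
\end{equation}
Taking traces gives $h'=-|U|^2\leq-h^2/(N-1)$. As $h$ exists on all of $(0,\infty)$, this implies $0\leq h(r)\leq(N-1)/r$. Hence
\[
\int_{t_0}^{t_1}|U(s,t)|^2\,dt=h(t_0-s)-h(t_1-s)\longrightarrow0\qquad(s\to-\infty).
\]
Passing to the limit in \eqref{eq:riccati} in the sense of distributions yields $R_{\gamma'}=0$. So $c=0$ and $M$ is flat, a contradiction.

The last assertion of the theorem follows because Ricci-flat symmetric spaces are flat.
\end{proof}

\section{Flag manifolds}\label{sec:flags}
Along a geodesic of a totally geodesic submanifold, the Jacobi determinant of the ambient space is the product of a tangential and a normal determinant. We first give a condition under which the tangential factor inherits translation invariance. Then we locate suitable submanifolds in flag manifolds.

\subsection{Factors of a translation invariant kernel}
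Call $\Omega\subseteq\CC$ \emph{large} if its complement is closed and countable. Large sets are connected, and the intersection of two of them is large. Since countable sets are polar, a bounded harmonic function on a large set is constant.

\begin{proposition}\label{prop:factor}
Let $M'$ be a totally geodesic immersed submanifold of a real analytic D'Atri space $M$. Let $\gamma$ be a geodesic of $M'$, and let $F$ be its Jacobi determinant in $M'$. Suppose that the germ of $F$ at $(0,0)$ extends holomorphically to $\Omega\times\Omega$ for a large set $\Omega\ni0$. Then $F(s,t)$ depends only on $t-s$.
\end{proposition}
\begin{proof}
The tangent and normal spaces of $M'$ are parallel along $\gamma$ and invariant under $R_{\gamma'}$. So Lemma~\ref{lem:datri}\,(ii) gives
\begin{equation}\label{eq:product}
F(s,t)\,E(s,t)=\varphi(t-s)
\end{equation}
near $(0,0)$, where $E$ is the determinant of the normal block and $\varphi$ is entire. Both $F$ and $E$ have finite rank by \eqref{eq:wronski}.

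\emph{First step: the divisor of $F$.} Equation \eqref{eq:product} continues $E$ meromorphically to $\Omega\times\Omega$. Since $E$ has finite rank, there are points $s_i,t_j$ near $0$ and constants $c_{ij}$ with
\[
E(s,t)=\sum_{i,j}c_{ij}\,E(s,t_j)\,E(s_i,t),
\]
and this identity persists under continuation. Remove from $\Omega$ the poles of the functions $E(\cdot,t_j)$ and $E(s_i,\cdot)$. Then $\Omega$ is still large, and $E$ is holomorphic on $\Omega\times\Omega$. So $F$ vanishes only on lines $t-s=\text{const}$. Each of these lines meets $\Omega\times\Omega$ in a connected set, and hence $F$ has a single multiplicity along it.

For $c\in\CC$ put $F_c(s,t):=F(s+c,t+c)$ and $\Omega_c:=\Omega\cap(\Omega-c)$. We have shown that $F_c$ and $F$ have the same divisor on $\Omega_c\times\Omega_c$. Thus $u:=\log|F_c/F|$ is pluriharmonic there.

\emph{Second step: Liouville's theorem.} Write $F(s,t)=\sum_{i=1}^ra_i(s)b_i(t)$ with $a_i,b_i$ holomorphic on $\Omega$ and the $a_i$ linearly independent. By \eqref{eq:product}, the $b_i$ have no common zero. Let $\chi\in C_c^\infty(\Omega_c)$ be real with $\int\chi=0$, where we integrate with respect to area. The function
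\[
\CC^r\setminus\{0\}\ni b\longmapsto\int\chi(s)\log\Big|\sum_ia_i(s)b_i\Big|
\]
is homogeneous of degree $0$. It is continuous, because $\log|f|$ depends continuously, in $L^1_{\rm loc}$, on a holomorphic function $f\not\equiv0$. Hence it is bounded. So $\int\chi(s)\log|F(s,t)|$ is a bounded function of $t$, and the same holds for $F_c$. Therefore $t\mapsto\int\chi(s)u(s,t)$ is a bounded harmonic function on $\Omega_c$, and it is constant.

As $\chi$ was arbitrary, $\partial_tu(s,t)$ does not depend on $s$. This means $\partial_s\partial_t\log F_c=\partial_s\partial_t\log F$. Near $(0,0)$ put
\[
\psi:=(\partial_s+\partial_t)\log\frac{F(s,t)}{(t-s)^{\dim M'}} .
\]
Differentiating at $c=0$ gives $\partial_s\partial_t\psi=0$. Since $\psi$ vanishes on the diagonal, it has the form $\eta(s)-\eta(t)$. It is also symmetric in $s$ and $t$, so $\psi=0$.
\end{proof}

\begin{remark}
Finite rank alone does not suffice for this argument, as the factorization $t-s=(\sqrt{1+t}-\sqrt{1+s})(\sqrt{1+t}+\sqrt{1+s})$ shows.
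\end{remark}

\subsection{Roots and subflags}\label{subsec:roots}
We use the description of compact homogeneous K\"ahler manifolds in \cite[Chapter~8]{Be87}. A simply connected irreducible one is a flag manifold $M=G/K$, where $G$ is a compact simple group and $K$ is the centralizer of a non-zero element $\xi$ in the Lie algebra of a maximal torus $T$. Let $\Sigma$ be the root system, and fix an invariant inner product $\langle\,,\rangle$ on $\fg$. The tangent space at the base point $o$ is
\[
\fm=\bigoplus_{\alpha\in\Sigma,\ x_\alpha>0}\fm_\alpha,\qquad x_\alpha:=\langle\xi,\alpha\rangle,
\]
where $\fm_\alpha$ is the real root plane. For a suitable choice of $\xi$, the metric is $\langle I\cdot,\cdot\rangle$ with $I=x_\alpha$ on $\fm_\alpha$. If $K=T$, it is Einstein precisely when $\xi$ is a multiple of the sum of the fundamental weights.

Write a geodesic as $\gamma(t)=h(t)\cdot o$ with $v:=h^{-1}\dot h\in\fm$. Then $v$ solves the Euler equation
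\begin{equation}\label{eq:euler}
I\dot v=[Iv,v].
\end{equation}
With $u_\alpha:=x_\alpha\langle v_\alpha,v_\alpha\rangle$, this equation has the first integrals
\begin{equation}\label{eq:integrals}
\langle Iv,v\rangle=\sum u_\alpha,\qquad\langle Iv,Iv\rangle=\sum x_\alpha u_\alpha .
\end{equation}
Identify $T_{\gamma(t)}M$ with $\fm$ by means of $h(t)$. The Jacobi equation then becomes a linear system whose coefficients are polynomials in $v(t)$. This frame differs from a parallel one by rotations, so it can be used to compute $\Theta_\gamma$. The same remarks apply to left invariant metrics on a Lie group.

Call $(\alpha,\beta)$ an \emph{$A_2$-pair} if $\alpha$ and $\beta$ are roots of equal length at angle $2\pi/3$, if $x_\alpha,x_\beta>0$, and if they are not short roots of $G_2$.

\begin{lemma}\label{lem:subflag}
If $(\alpha,\beta)$ is an $A_2$-pair, then $M$ contains a totally geodesic $SU(3)/T^2$ whose metric has the parameters $x_\alpha$, $x_\beta$, $x_\alpha+x_\beta$.
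\end{lemma}
\begin{proof}
The non-zero vectors of the hexagonal lattice $\ZZ\alpha+\ZZ\beta$ other than $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$ have squared length at least $3|\alpha|^2$, so they are not roots. Consider the subgroup $\ker\alpha\cap\ker\beta$ of $T$. The component through $o$ of its fixed point set is totally geodesic, and its tangent space is $\fm_\alpha\oplus\fm_\beta\oplus\fm_{\alpha+\beta}$. It is thus the orbit of the subgroup with Lie algebra $\mathfrak{su}(3)$ generated by these planes.
\end{proof}

\begin{lemma}\label{lem:nopair}
If there is no $A_2$-pair, then $M$ is a symmetric space, or $M=Sp(2)/T^2$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be simply laced. Then $\alpha+\beta$ is never a root when $x_\alpha,x_\beta>0$. So the parabolic subalgebra defined by $\xi$ has abelian nilradical, and $G/K$ is Hermitian symmetric.

Let $\Sigma$ be of type $B_n$ or $C_n$. It contains the roots $\pm e_i\pm e_j$, $i\neq j$, and we may assume $\xi_1\geq\cdots\geq\xi_n\geq0$. Suppose $n\geq3$. If $\xi_2>\xi_n$, then $(e_1+e_n,\,e_2-e_n)$ is an $A_2$-pair. If $\xi_1>\xi_2=\xi_n>0$, then so is $(e_1-e_2,\,e_2+e_3)$. Hence $\xi$ is a multiple of $e_1$ or of $e_1+\cdots+e_n$. For $n=2$ the only further possibility is $\xi_1>\xi_2>0$, which gives $Sp(2)/T^2$.

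Let $\Sigma$ be of type $F_4$. Its long roots are $\pm e_i\pm e_j$, so the preceding argument shows that $\xi$ is proportional to a short root. There is a similarity which interchanges the directions of long and short roots. The same argument for the short roots therefore shows that $\xi$ is proportional to a long root. This is impossible.

Let $\Sigma$ be of type $G_2$. The long roots form a system $A_2$, and they contain an $A_2$-pair unless $\xi$ is orthogonal to one of them.

Apart from $Sp(2)/T^2$, we are left with odd-dimensional quadrics, Lagrangian Grassmannians, and the spaces
\begin{gather*}
Sp(n)/(U(1)\times Sp(n-1))=\CC P^{2n-1},\qquad G_2/U(2)=Q^5,\\
SO(2n+1)/U(n)=SO(2n+2)/U(n+1),
\end{gather*}
where $Q^5$ is the five-dimensional quadric. In each case the center of $K$ is one-dimensional. So the invariant K\"ahler metric is unique up to scale, and it is the symmetric one.
\end{proof}

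\subsection{Main result for flag manifolds}
\begin{theorem}\label{thm:flags}
A flag manifold with an invariant K\"ahler metric is a D'Atri space only if it is symmetric.
\end{theorem}

The theorem rests on two facts about small examples, which we prove afterwards.

\begin{lemma}\label{lem:top}
Give $SO(3)$ a left invariant metric with principal moments $a$, $b$, $a+b$, where $a\neq b$. There is a geodesic $\gamma$ such that $\Ric(\gamma',\gamma')$ is not constant and $\Theta_\gamma$ extends holomorphically to $\Omega\times\Omega$ for a large set $\Omega\ni0$.
\end{lemma}

\begin{lemma}\label{lem:ranktwo}
For the K\"ahler--Einstein metrics of $SU(3)/T^2$ and of $Sp(2)/T^2$, the tensor $q$ is not a Killing tensor.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
We may assume that the D'Atri space $M$ is irreducible, and then it is Einstein. By Lemmas~\ref{lem:datri}\,(i) and \ref{lem:ranktwo} it is not $Sp(2)/T^2$. Suppose that it is not symmetric. By Lemmas~\ref{lem:nopair} and \ref{lem:subflag} it contains a totally geodesic $M'=SU(3)/T^2$ with parameters $a=x_\alpha$, $b=x_\beta$ and $a+b$.

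Let $a\neq b$. Complex conjugation of matrices is an isometry of $M'$. The component through $o$ of its fixed point set is totally geodesic in $M$, and it is covered by $SO(3)$ with the metric of Lemma~\ref{lem:top}. That lemma contradicts Proposition~\ref{prop:factor} and \eqref{eq:necessary}.

Let $a=b$. Then $M'$ is K\"ahler--Einstein. On $M'$ the right hand side of \eqref{eq:euler} is $a[v_{\alpha+\beta},v_\alpha+v_\beta]$, which lies in $\fm_\alpha\oplus\fm_\beta$. So $v_{\alpha+\beta}$ is constant, and $v_\alpha+v_\beta$ solves a linear equation with constant coefficients. Thus $v(t)$ is entire, and so is the Jacobi determinant of every geodesic of $M'$. By Proposition~\ref{prop:factor} and \eqref{eq:necessary}, the tensor $q$ of $M'$ is Killing. This contradicts Lemma~\ref{lem:ranktwo}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
A geodesic $h(t)\in SO(3)$ describes a free rigid body. Its angular velocity $\omega$ and its momentum $m=I\omega$, where $I=\operatorname{diag}(a,b,a+b)$, satisfy $\dot m=m\times\omega$. The columns of $h(t)^{-1}$ solve
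\begin{equation}\label{eq:poisson}
\dot y=y\times\omega .
\end{equation}
By Milnor's formula \cite[Theorem~4.3]{Mi76}, the principal Ricci curvatures are proportional to $\mu_2\mu_3$, $\mu_1\mu_3$, $\mu_1\mu_2$, where $\mu_i=\frac12\tr I-I_i$. Here $(\mu_1,\mu_2,\mu_3)=(b,a,0)$, so $\Ric(\gamma',\gamma')$ is a positive multiple of $\omega_3^2$. Moreover $(a+b)\dot\omega_3=(a-b)\omega_1\omega_2$. Choose initial data off the separatrices and with $\omega_1\omega_2\omega_3\neq0$. Then $\Ric(\gamma',\gamma')$ is not constant.

For such data the $\omega_i$ are, classically, multiples of the Jacobi functions $\mathrm{sn}$, $\mathrm{cn}$, $\mathrm{dn}$ of an affine function of $t$. So $\omega$ is meromorphic on $\CC$ with simple poles. Let $\Omega$ be the complement of the poles.

We claim that the monodromy of \eqref{eq:poisson} about each pole is trivial. The residue of the coefficient matrix is skew-symmetric. It has the eigenvalue $-1$, since the solution $m$ has a simple pole. Its eigenvalues are therefore $0,\pm1$, and the monodromy is unipotent. The monodromy also preserves the bilinear form $y\cdot y$ and fixes $m$, and $m\cdot m\neq0$. So it acts on the plane $m^\perp$ by a unipotent element of $O(2,\CC)$, that is, trivially. This proves the claim, and $h$ is single-valued on $\Omega$.

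The same holds for all nearby real initial data. Fix a loop in $\Omega$ based at $0$. Continuation of $(h,m)$ along this loop is a holomorphic map of the initial data, and it is the identity on nearby real data. So its differential is the identity. Hence all Jacobi fields along $\gamma$, written in the left invariant frame, are single-valued on $\Omega$. It follows that $\Theta_\gamma$ is holomorphic on $\Omega\times\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ranktwo}]
Let $\alpha_1,\alpha_2$ be the simple roots and $\alpha_3=\alpha_1+\alpha_2$. For $Sp(2)$ let $\alpha_2$ be long, and put $\alpha_4=2\alpha_1+\alpha_2$. Up to scale the parameters $x_i$ are $(1,1,2)$ and $(1,2,3,4)$, respectively.

\emph{First step: the curvature.} A point of $SU(3)/T^2$ near $o$ consists of the plane spanned by $(1,0,c)$ and $(0,1,b)$, and of the line in it spanned by $(1,a,c+ab)$. For $Sp(2)/T^2$ we take the Lagrangian plane spanned by $(1,0,c,d)$ and $(0,1,b,c)$, and the line spanned by $(1,a,c+ab,d+ac)$. In the second case the K\"ahler--Einstein potential is
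\begin{align*}
\Phi={}&\log\big(1+|a|^2+|c+ab|^2+|d+ac|^2\big)\\
&+\log\big(1+|b|^2+2|c|^2+|d|^2+|bd-c^2|^2\big),
\end{align*}
and in the first case it is
\[
\Phi=\log\big(1+|a|^2+|c+ab|^2\big)+\log\big(1+|b|^2+|c|^2\big).
\]
Put $z_1=a$ and $z_2=b$. For $SU(3)$ put $z_3=\sqrt2(c+\frac12ab)$. For $Sp(2)$ put $z_3=\sqrt3(c+\frac13ab)$ and $z_4=\sqrt2(d+\frac12ac)$. The coordinate $z_i$ corresponds to $\fm_{\alpha_i}$, and $u_i=|z_i|^2$ up to a common factor, which we drop. Completing the squares gives $\Phi=\sum u_i-\frac14H(z)+O(|z|^5)$, where
\[
H=2\big(u_1+\tfrac12u_3\big)^2+2\big(u_2+\tfrac12u_3\big)^2-2u_1u_2
\]
for $SU(3)$, and
\begin{align*}
H={}&2\big(u_1+\tfrac13u_3+\tfrac12u_4\big)^2+2\big(u_2+\tfrac23u_3+\tfrac12u_4\big)^2\\
&-\tfrac83u_1u_2-\tfrac23u_1u_3-4\big|\tfrac1{\sqrt2}z_2z_4-\tfrac13z_3^2\big|^2
\end{align*}
for $Sp(2)$. The curvature at $o$ is determined by $H=\sum R_{i\bar jk\bar l}z_i\bar z_jz_k\bar z_l$. So the matrices $K_{ij}:=R_{i\bar ij\bar j}$ are
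\[
K=\begin{pmatrix}2&-1/2&1/2\\-1/2&2&1/2\\1/2&1/2&1\end{pmatrix},\qquad
K=\begin{pmatrix}2&-2/3&1/6&1/2\\-2/3&2&2/3&0\\1/6&2/3&2/3&1/2\\1/2&0&1/2&1\end{pmatrix}.
\]
All row sums equal $2$, as the Einstein condition requires. Up to the symmetries of $R$, the only other non-zero component is $e:=R_{2\bar34\bar3}=\sqrt2/3$ for $Sp(2)$. For $SU(3)$ we put $e=0$ and $z_4=0$.

\emph{Second step: the tensor $q$.} For $v=z+\bar z$, split $R_v$ into its complex linear and antilinear parts. This shows that $q(v)$ is a constant positive multiple of
\[
\tilde q(z):=\sum_{k,l}\Big|\sum_{i,j}R_{i\bar jk\bar l}z_i\bar z_j\Big|^2
+\sum_{j,l}\Big|\sum_{i,k}R_{i\bar jk\bar l}z_iz_k\Big|^2 .
\]
By $T$-invariance, $\tilde q$ is a linear combination of the products $u_iu_j$ and of $z_2z_4\bar z_3^2$ and its conjugate. On $z_4=0$ it equals
\[
\sum_k\Big(\sum_iK_{ik}u_i\Big)^2+\sum_kK_{kk}^2u_k^2+10\sum_{k<l}K_{kl}^2u_ku_l+2e^2(u_2u_3+u_3^2).
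\]
The terms containing $u_2$ are $u_2(t_1u_1+t_2u_2+t_3u_3)$, where
\[
(t_1,t_2,t_3)=\big(-1,\tfrac{17}2,5\big)\quad\text{and}\quad
(t_1,t_2,t_3)=\big(-\tfrac23,\tfrac{80}9,\tfrac{74}9\big),
\]
respectively.

\emph{Third step: the derivative along a geodesic.} Choose $y_i\in\fm_{\alpha_i}$, $i=1,2,3$, with $\langle[y_1,y_3],y_2\rangle\neq0$. Let $v$ solve \eqref{eq:euler} with $v(0)=\varepsilon y_1+y_2+\varepsilon y_3$. At time $0$ we have $\dot u_4=0$, $\dot z_4=O(\varepsilon)$ and
\[
\dot u_2=2\langle[Iv,v],y_2\rangle=2\varepsilon^2(x_1-x_3)\langle[y_1,y_3],y_2\rangle .
\]
By \eqref{eq:integrals} there is therefore a constant $\kappa\neq0$ such that $(\dot u_1,\dot u_2,\dot u_3)$ equals $\kappa\varepsilon^2(-1,1,0)$ for $SU(3)$ and $\kappa\varepsilon^2(-1,2,-1)$ for $Sp(2)$. Moreover,
\[
\frac{d\tilde q}{dt}\Big|_{t=0}=u_2\,(t_1\dot u_1+2t_2\dot u_2+t_3\dot u_3)+O(\varepsilon^3).
\]
The leading term is $18\kappa u_2\varepsilon^2$ in the first case and $28\kappa u_2\varepsilon^2$ in the second. So the derivative is non-zero for small $\varepsilon\neq0$.
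\end{proof}

\section{Locally homogeneous K\"ahler D'Atri spaces}\label{sec:local}
Let $M$ be a locally homogeneous K\"ahler D'Atri space. The germs of Killing fields at a point $p$ span $T_pM$ \cite{No60}. Their flows preserve the local de Rham decomposition, so each factor is again locally homogeneous. By Section~\ref{subsec:einstein} it suffices to prove Theorem~A when $M$ is locally irreducible with $\Ric=\lambda g$. A locally homogeneous Ricci-flat metric is flat \cite{Sp93,AK75}, so we assume $\lambda\neq0$.

The only parallel $2$-forms are then the multiples of the K\"ahler form $\omega$, since otherwise $M$ would be locally hyperk\"ahler and hence Ricci-flat. Therefore every local Killing field preserves $J$. The following standard argument removes the word ``locally''.

\begin{lemma}\label{lem:model}
$M$ is locally isometric to a simply connected homogeneous K\"ahler manifold.
\end{lemma}
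\begin{proof}
Let $\fg$ be the Lie algebra of germs of Killing fields at $p$. For $X\in\fg$ we have $\nabla_Y\nabla X=R(Y,X)$, and the Ricci form is $\lambda\omega$. So a fixed multiple $\mu_X$ of $\tr(J\nabla X)$ satisfies $d\mu_X=\iota_X\omega$. By naturality $\mu_{[Y,X]}=Y\mu_X=\omega(X,Y)$. As $\omega$ is non-degenerate and $\fg$ is transitive, the isotropy algebra $\{X\in\fg:X(p)=0\}$ is the coadjoint stabilizer of the linear form $X\mapsto\mu_X(p)$. It therefore generates a closed subgroup $H$ of the simply connected group $G$ with Lie algebra $\fg$. The space $G/H$, with the invariant metric and complex structure given by $T_pM$, is the required model.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:model} we may assume that $M$ is homogeneous and simply connected. If $\lambda>0$, then $M$ is compact, hence a flag manifold, and Theorem~\ref{thm:flags} applies.

Let $\lambda<0$. By Theorem~B, $M$ is symmetric or harmonic. Heber \cite{He06} proved that a simply connected homogeneous harmonic manifold is flat, or symmetric of rank one, or homothetic to a Damek--Ricci space. So suppose that $M$ is a Damek--Ricci space. That it must be complex hyperbolic is known \cite{BTV95}, and can be seen as follows.

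Let $\fv\oplus\fz\oplus\RR A$ be its Lie algebra, let $Y\in\fz$ be a unit vector, and let $j_Y$ be the associated complex structure on $\fv$. On left invariant fields the connection satisfies \cite[Section~4.1]{BTV95}
\[
\nabla_YA=-Y,\qquad\nabla_YX=\langle X,Y\rangle A\quad(X\in\fz),\qquad\nabla_YU=-\tfrac12j_YU\quad(U\in\fv).
\]
Hence the $(-1)$-eigenspace of $\nabla_Y^2$ is spanned by $A$ and $Y$. The complex structure $J$ is left invariant and parallel, so it commutes with $\nabla_Y$ and preserves this plane. Thus $JA=\pm Y$ for every unit vector $Y\in\fz$. It follows that $\dim\fz=1$, and $M$ is a complex hyperbolic space.
\end{proof}

Our results leave two possibilities for a complete, simply connected, irreducible K\"ahler D'Atri space that is not symmetric. It could be an inhomogeneous harmonic manifold of negative scalar curvature, which would be a new kind of harmonic manifold. Or it could be an inhomogeneous Fano manifold. In the second case the argument for Theorem~B shows that some Ledger tensor is a Killing tensor which is not parallel. We expect that neither case occurs.

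\end{document}
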